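\documentclass[amsmath,amssymb,11pt,prd,onecolumn,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Escape Window and Innermost Escape Radius Around a Weakly Magnetized Reissner-Nordstr\"om Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Abstract:} A charged particle is kicked vertically from a prograde circular orbit around a weakly magnetized Reissner-Nordstr\"om (RN) or Schwarzschild black hole. Its escape has so far been discussed through the necessary condition $\E\ge1$ on the specific energy and through numerical fits. We solve the problem analytically at strong magnetic coupling $b$. An exact capture criterion shows that for large $b$ no kick of any size ejects the particle from the innermost stable circular orbit. For a non-extremal hole with surface gravity $\kappa$ we then prove a sharp criterion for direct escape, that is, escape without recrossing the equator. Near the horizon it reads $\E^2-1>9\kappa^2\E^4/(4b^2f_o^{9/2})$, where $f_o=-g_{tt}$ on the initial orbit. It holds for all kicks, with relative error $O(f_o^{3/4})$. Direct escape is therefore possible only outside the radius at which $f_o\simeq(3\kappa/b)^{4/9}$. Just outside this radius it occurs in a bounded window of energies, which closes at $\E=\sqrt2$.
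\end{abstract}
\maketitle

\section{Introduction}

Test particles are the simplest probes of the region around a black hole (BH). Surrounding plasma supplies a magnetic field $B$ that is usually too weak to alter the metric, and the hole is then called weakly magnetized. The Lorentz force may still dominate the motion, because the coupling $b=qBr_g/2m$, with $r_g=2M$, contains the charge-to-mass ratio of the particle. A proton near a hole of ten solar masses in a field of $10^4$ Gauss has $b\approx5\times10^3$. For large $b$ the prograde innermost stable circular orbit (ISCO) lies very close to the horizon \cite{FS,BF}. It is natural to ask whether a collision can send a particle from there to infinity.

In \cite{ZFS} this question was studied numerically for the Schwarzschild BH. The motion was found to be chaotic, and the boundary of the region of escape without further equatorial crossings was fitted by an empirical curve. In \cite{BV} the fit was extended to other circular orbits for $0.1\le b\le0.5$. Rotating holes were treated in \cite{Z14,SKC} and ionized disks in \cite{SK,KK}. Majeed, Jamil and Hussain \cite{MJH} considered the RN-BH. They obtained an escape velocity from the condition $\E\ge1$ and concluded that a stronger field makes escape easier. A near-horizon approximation was built in \cite{BF} and applied to equatorial orbits. An exact evolution law for the angular motion, with a perturbation theory for small $b$, is given in \cite{Z26}. To our knowledge no sharp escape criterion for the kicked particle has been proved at large $b$.

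We obtain such a criterion here. Three scales of $f_o=-g_{tt}(r_o)$ appear for a non-extremal hole:
\begin{itemize}
\item The ISCO lies at $f_o\sim b^{-1}$.
\item For $f_o$ below a constant times $b^{-2/3}$, every particle with $\E\ge1$ is captured.
\item Direct escape first becomes possible at $f_o=(3\kappa/b)^{4/9}[1+O(b^{-1/3})]$.
\end{itemize}
The mechanism is magnetic mirroring. The kick starts a gyration, whose energy grows as the particle moves out into a stronger local field. Adiabatic invariance of the magnetic moment and its correction by averaging are classical ideas \cite{Kruskal,Northrop}, also known in curved spacetime \cite{Trent}. We need them uniformly up to the horizon and for infinite time, so we prove the required estimates. The two other ingredients are an exactly monotone momentum and a Lyapunov function for kicks that are not adiabatic.

The paper is arranged as follows. Section II recalls the neutral case and section III introduces the magnetic field. Capture from the ISCO is proved in section IV. In section V the equations are written along the field lines. Sections VI and VII treat adiabatic and non-adiabatic kicks, and section VIII gives the escape energies. We use the signature $(-,+,+,+)$, put $G=c=1$, and measure lengths in units of $r_g$.

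\section{Escape Velocity For a Neutral Particle}

The metric of the RN-BH is
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=\frac{\Delta}{r^2},\qquad \Delta=r^2-2Mr+Q^2,
\end{equation}
with $|Q|\le M$. The horizon is at $r_+=M+\sqrt{M^2-Q^2}$, and $\kappa=f'(r_+)/2$. The function $\Gamma=Mr-Q^2$ is positive for $r>r_+$, and
\begin{equation}\label{id}
f'=\frac{2\Gamma}{r^3},\qquad r\Delta'=2(\Delta+\Gamma),\qquad \Gamma^2-Q^2\Delta=(M^2-Q^2)r^2\ge0 .
\end{equation}
We also use
\begin{equation}
k=\frac{f'}{2}-\frac fr=\frac{\Gamma-\Delta}{r^3},
\end{equation}
which is positive between the horizon and the photon sphere $r_{\rm ph}$.

A dot denotes the derivative with respect to proper time $\tau$, and the index $o$ refers to the initial circular orbit. As in \cite{ZFS,MJH}, the collision preserves the azimuthal angular momentum $\ell$ and the condition $\dot r=0$. It gives the particle a velocity $v=-r_o\dot\theta>0$, so the specific energy becomes
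\begin{equation}\label{kick}
\E^2=\E_o^2+f_ov^2 .
\end{equation}
Since $\E^2\ge f$ along any orbit, reaching infinity requires
\begin{equation}\label{old}
\E\ge1,\qquad\text{that is,}\qquad v^2\ge(1-\E_o^2)/f_o .
\end{equation}
For a neutral particle on a stable orbit this is the usual escape velocity. For a charged particle it remains necessary, but we shall see that it is far from sufficient.

\section{Charged Particle Around RN-BH in a Magnetic Field}

The asymptotically uniform test field is \cite{Wald,AA}
\begin{equation}
A_\phi=\frac B2\chi,\qquad \chi=\psi(r)\sin^2\theta,\qquad \psi=r^2-Q^2=\Delta+2\Gamma .
\end{equation}
It solves Maxwell's equation, which reduces to $(f\psi')'=2\psi/r^2$. The Killing potential $\psi=r^2$ used in \cite{MJH} does so only for $Q=0$. The two choices give the same equatorial motion after a shift of $\ell$, and section IV holds for both.

As in the effective potential of \cite{MJH}, $Q$ acts on the particle only through the metric. This is exact for $Q=0$ and for a tidal or hidden-sector charge. For an ordinary electric charge it means that the Coulomb force is left out.

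We take $b>0$ and put
\begin{equation}
R=r\sin\theta,\qquad u=\ell-b\chi,\qquad w=\frac uR=R\dot\phi,\qquad J^2=r^4\dot\theta^2+\frac{u^2}{\sin^2\theta}.
\end{equation}
The motion in the $(r,\theta)$ plane has the Hamiltonian
\begin{equation}\label{H}
H=\frac12\Big[fp_r^2+\frac{p_\theta^2}{r^2}+w^2+1-\frac{\E^2}{f}\Big]=0 .
\end{equation}
This gives $\dot r^2=\E^2-f(1+J^2/r^2)$ and
\begin{eqnarray}
\ddot r&=&-\frac{f'}2-\frac{kJ^2}{r^2}+\frac{2bfu}{r},\label{rdd}\\
\frac{d}{d\tau}(r^2\dot\theta)&=&\frac{u\cot\theta}{r^2}\Big(2b\psi+\frac{u}{\sin^2\theta}\Big),\label{tdd}\\
\frac{dJ^2}{d\tau}&=&-4bru\,\dot r .\label{Jd}
\end{eqnarray}
For $Q=0$, Eq. (\ref{Jd}) is equivalent to the evolution law of \cite{Z26}.

By Eq. (\ref{rdd}), an equatorial circular orbit satisfies
\begin{equation}\label{circ}
kw^2-2bfw+\frac{f'}2=0 .
\end{equation}
It is prograde if $w>0$, so that the Lorentz force points outward. We call the root
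\begin{equation}\label{wo}
w_o=\frac{f'/2}{bf+\sqrt{b^2f^2-kf'/2}}\le\frac{f'}{2bf}
\end{equation}
the {\it regular branch}.

The effective potential is $U_{\rm eff}=f(1+w^2)$, with $dw/dr=-2b-w/r$. On a circular orbit $2b+w/r=f'(1+w^2)/(2fw)$, and one finds
\begin{equation}\label{stab}
\frac{fU_{\rm eff}''}{2f'^2(1+w^2)}=\frac{1+w^2}{4w^2}-1+\frac{ff''}{2f'^2}+\frac{f}{2rf'}+\frac{f^2w^2}{r^2f'^2(1+w^2)} .
\end{equation}
As $r\to r_+$ we have $f/f'\to0$ and $2k/f'\to1$. The ratio $ff''/f'^2$ tends to $0$ if $|Q|<M$ and to $1/2$ if $|Q|=M$. Near the horizon the stability boundary is therefore $w=w_I+o(1)$, with $w_I^2=1/3$ and $w_I^2=1/2$ in the two cases. The stable orbits have smaller $w$ and lie on the regular branch. Eq. (\ref{circ}) becomes $2bf/k=w+[1+o(1)]/w$. Hence the prograde ISCO approaches the horizon as $b\to\infty$, with
\begin{equation}\label{isco}
\frac{2bf}{k}\longrightarrow w_I+\frac1{w_I}.
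\end{equation}
For $Q=0$ this is the known result $r_o-1\simeq1/(\sqrt3\,b)$ \cite{FS}.

We say that a particle {\it escapes directly} if $r\to\infty$ and $\cos\theta>0$ for all $\tau>0$. This is the escape with winding number zero that defines the critical energy in \cite{ZFS}.

\section{Capture of Particles Kicked From the ISCO}

The results of this section involve no approximation and include the extremal hole.

\begin{theorem}\label{cap}
Let $|Q|\le M$ and let $b>0$ and $\ell$ be arbitrary. If $\dot r=0$ at a radius $r_+<r_o<r_{\rm ph}$ and
\begin{equation}\label{Ecap}
\E^2\ge f_o\Big(1+\frac{4b^2f_o^2}{k_o^2}\Big),
\end{equation}
then $r$ decreases monotonically and reaches $r_+$ in finite proper time.
\end{theorem}

\pf Put $\eta=\Delta/\Gamma$ and $g=2rf/k=2r^2\eta/(1-\eta)$. On $(r_+,r_{\rm ph})$ we have $0<\eta<1$. Eq. (\ref{id}) gives $r\eta'=2+\eta-Q^2\Delta/\Gamma^2\ge1$, so $g'\ge2r^2\eta'\ge2r$.

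Since $|u|\le J$, Eqs. (\ref{rdd}) and (\ref{Jd}) imply
\begin{equation}
\ddot r\le-\frac{f'}2-\frac{kJ}{r^2}(J-bg),\qquad |\dot J|\le2br|\dot r| .
\end{equation}
Condition (\ref{Ecap}) says that $J\ge bg$ initially. While $\dot r\le0$, the derivative of $J-bg$ is at least $b(g'-2r)|\dot r|\ge0$. So $J\ge bg$ and $\ddot r\le-f'/2<0$ persist as long as $r>r_+$. The function $r(\tau)$ is concave and strictly decreasing, and it reaches $r_+$ in finite time.\epf

\begin{corollary}\label{noesc}
If $r_o<r_{\rm ph}$ and
\begin{equation}\label{zone}
4b^2f_o^3\le(1-f_o)k_o^2,
\end{equation}
then no kick with $\dot r=0$ leads to escape, directly or otherwise. For each $|Q|\le M$ this applies to the prograde ISCO once $b$ is large enough. For $Q=0$ it applies to every prograde ISCO with $r_o\le10r_g/9$.
\end{corollary}

\pf A particle with $\E<1$ cannot escape. By (\ref{zone}), one with $\E\ge1$ satisfies (\ref{Ecap}) and is captured. On the ISCO $f_o\to0$ while $bf_o/k_o$ stays bounded, by Eq. (\ref{isco}). So (\ref{zone}) holds for large $b$.

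For $Q=0$ put $x=r_o-1\le1/9$. Then (\ref{zone}) reads $16b^2r_o^2x^3\le(1-2x)^2$. The prograde ISCO obeys \cite{FS,ZFS}
\[
b^2r_o^2=\frac{2-x}{2(A_1+\sqrt{A_2})},\qquad A_1=4x^2-x-2,\qquad A_2=4+4x-3x^2 .
\]
Here $A_2-A_1^2=4x^2(3+2x-4x^2)\ge12x^2$ and $0<\sqrt{A_2}-A_1\le2(2+x)$. Therefore $b^2r_o^2x^2\le1/3$. Finally $16x/3\le(1-2x)^2$ for $x\le1/9$.\epf

The radius $10r_g/9$ corresponds to $b\approx4.5$. Beyond this modest coupling, an escape velocity from the prograde ISCO of the Schwarzschild BH does not exist.

\section{Dynamical Equations Along the Field Lines}

Put $\Psi=\psi/r^2$ and
\begin{equation}
\zeta=rf\cos\theta,\qquad D=f\sin^2\theta+\Psi^2\cos^2\theta\le1 .
\end{equation}
The function $\chi$ labels the field lines, $\zeta$ increases along them, and $B\sqrt D$ is the local field strength. Since $(rf)'=\Psi$, we have $\nabla\zeta=\sqrt{fD}\,T$ and $\nabla\chi=2R\sqrt D\,N$, where
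\begin{equation}\label{frame}
T=\frac{\Psi\cos\theta\,e_r-\sqrt f\sin\theta\,e_\theta}{\sqrt D},\qquad
N=\frac{\sqrt f\sin\theta\,e_r+\Psi\cos\theta\,e_\theta}{\sqrt D}
\end{equation}
are orthonormal. In the coordinates $(\chi,\zeta)$, Eq. (\ref{H}) becomes
\begin{equation}\label{H2}
2H=4R^2Dp_\chi^2+fDp_\zeta^2+w^2+1-\gamma^2,\qquad \gamma=\E/\sqrt f .
\end{equation}
The velocities along $T$ and $N$ are $V=\sqrt{fD}\,p_\zeta$ and $n=2R\sqrt D\,p_\chi$. With $\alpha=n+iw$, the constraint is
\begin{equation}\label{shell}
V^2+|\alpha|^2=\gamma^2-1 .
\end{equation}

Let $F=\ln\sqrt f$, $G=\ln\sqrt D$ and $P=\ln R$. The indices $\parallel$ and $\perp$ denote derivatives along $T$ and $N$. Hamilton's equations for (\ref{H2}), together with $w=(\ell-b\chi)/R$, give
\begin{eqnarray}
\sqrt{fD}\,\dot p_\zeta&=&-\gamma^2F_\parallel-V^2(F+G)_\parallel-n^2G_\parallel-(n^2-w^2)P_\parallel,\label{pz}\\
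\dot V&=&-\gamma^2F_\parallel+nV(F+G)_\perp-n^2G_\parallel-(n^2-w^2)P_\parallel,\label{Vd}\\
\dot\alpha&=&-i(\omega+wP_\perp)\alpha-\Phi+\tfrac12VG_\parallel\,\alpha+VS\,\bar\alpha,\label{ad}
\end{eqnarray}
where
\begin{equation}
\omega=2b\sqrt D,\qquad \Phi=\gamma^2F_\perp+V^2(F+G)_\perp,\qquad S=P_\parallel+\tfrac12G_\parallel .
\end{equation}
Although the system is chaotic, Eq. (\ref{pz}) has a definite sign.

\begin{theorem}\label{mono}
For $|Q|\le M$, any $b$, any $\E$ and any $\ell\ne0$, in the region $\zeta>0$ one has
\begin{equation}
\sqrt{fD}\,\dot p_\zeta\le-\tfrac12\gamma^2F_\parallel<0 .
\end{equation}
Since $\dot\zeta=fDp_\zeta$, the coordinate $\zeta$ has at most one turning point between equatorial crossings. It is strictly increasing on a directly escaping orbit.
\end{theorem}

\pf For $\zeta>0$ we have $r_\parallel>0$. From $R^2=\chi r^2/\psi$ and $\chi_\parallel=0$,
\[
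F_\parallel=\frac{\Gamma}{r\Delta}\,r_\parallel,\qquad P_\parallel=-\frac{Q^2}{r\psi}\,r_\parallel .
\]
Eq. (\ref{id}) gives $\Gamma\psi\ge2\Gamma^2\ge2Q^2\Delta$. Hence $0\le-P_\parallel\le F_\parallel/2$, and also $r^4(\Psi^2-f)=2\Gamma\psi-Q^2\Delta>0$.

Along $T$, the functions $f$ and $\Psi$ do not decrease, while $\sin^2\theta=\chi/\psi$ decreases. Together with $\Psi^2>f$ this shows $G_\parallel\ge0$. The claim follows from Eq. (\ref{pz}) and $n^2\le\gamma^2$.\epf

\section{Effect of a Strong Magnetic Field on the Escaping Particle}

From now on $|Q|<M$. The initial orbit lies on the regular branch, with $r_o\le r_1$ for some fixed $r_1$, and $\E\ge1$. We write $A\lesssim A'$ or $A=O(A')$ when $|A|\le CA'$, with $C$ depending only on $Q/M$ and $r_1$. We write $A\asymp A'$ when this holds in both directions. Define
\begin{equation}
\eps=\frac{\E}{bf^{3/2}},\qquad \nu=\frac{\gamma}{\sqrt f},\qquad Z=f_o^{3/2}+|\zeta| .
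\end{equation}
Here $\nu$ bounds the rate at which the background changes along the orbit, and $\eps$ compares this rate with the gyration frequency. In this section we assume $\eps_o\le3/\kappa$. A point of the orbit is called {\it adiabatic} if $f\ge f_o/2$ and $\eps\le\eps_a$, where $\eps_a$ is a sufficiently small constant.

\begin{lemma}\label{geo}
At adiabatic points
\begin{equation}\label{geo1}
R\asymp1,\qquad D\asymp f,\qquad Z\asymp rf^{3/2},\qquad |\chi-\ell/b|\lesssim\eps f .
\end{equation}
Consequently $r\asymp1+Z$, $f\asymp\min(1,Z)^{2/3}$ and $\nu/\omega\asymp\eps$. Moreover $P_\perp=O(1)$, and $F_\parallel,F_\perp,G_\parallel,G_\perp,P_\parallel$ are $O(f^{-1/2}r^{-2})$. Each further derivative of these five functions along $T$ or $N$ multiplies the bound by at most $Cf^{-1/2}$.
\end{lemma}

\pf Let $\psi_+=\psi(r_+)>0$. Then $\psi\asymp r^2$ and $\psi-\psi_+\asymp r^2f$. By Eq. (\ref{wo}), $\ell/b-\psi_o=r_ow_o/b\lesssim\eps_o^2f_o^2$. Thus $0<\ell/b-\psi_+\lesssim f_o$.

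Eq. (\ref{shell}) gives $|\chi-\ell/b|\le\gamma R/b=\eps fR$. As $R^2\asymp\chi$, we get $R\asymp1$ for small $\eps_a$, and with it the last relation in (\ref{geo1}). Therefore
\[
\psi\cos^2\theta=\psi-\chi=(\psi-\psi_+)-(\ell/b-\psi_+)+O(\eps f).
\]
This implies $\cos^2\theta\lesssim f$ and $r^2f\lesssim r^2\cos^2\theta+f_o$. The first inequality gives $D\asymp f$ and $Z\lesssim rf^{3/2}$. The second gives $rf^{3/2}\lesssim|\zeta|+f\sqrt{f_o}$, and Young's inequality turns this into $rf^{3/2}\lesssim Z$.

For bounded $r$, let $\xi\asymp\sqrt f$ be the proper distance to the horizon. The functions $\sqrt f$, $\Psi$ and $D$ are smooth in $(\xi,\theta)$ up to $\xi=0$. At our point $D\asymp\xi^2$ and $|\nabla D|\lesssim\xi$. So the derivatives of order $j$ of $F$, $G$ and the coefficients in (\ref{frame}) are $O(\xi^{-j})$.

For large $r$, these coefficients are smooth in $(\theta,1/r)$. So are $F$, $G$ and $\ln\Psi$, which vanish at $1/r=0$. All their derivatives along $T$ and $N$ are then $O(r^{-2})$. Finally $P_\parallel=-\frac12(\ln\Psi)_\parallel$ and $|P_\perp|\le1/R$.\epf

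We separate the drift $W$ from the gyration $\beta$, and introduce the magnetic moment $\mu$ with its natural scale $\hat\mu$:
\begin{equation}
W=\frac\Phi\omega,\qquad \beta=\alpha-iW,\qquad \mu=\frac{|\beta|^2}{\sqrt D},\qquad \hat\mu=\frac{\eps^2\gamma^2}{\sqrt f}=\frac{\E^4}{b^2f^{9/2}} .
\end{equation}

\begin{lemma}\label{mom}
There is a function $\tilde\mu$ on phase space such that, at adiabatic points,
\begin{equation}\label{mt}
|\tilde\mu-\mu|\lesssim\frac{\eps}{r^2}(\mu+\hat\mu),\qquad \Big|\frac{d\tilde\mu}{d\tau}\Big|\lesssim\frac{\eps\nu}{r^2}(\mu+\hat\mu).
\end{equation}
\end{lemma}

\pf Regard $W$ as a function of position and $V$. By Lemma \ref{geo}, $W=O(\eps\gamma/r^2)$ and $\partial_VW=O(\eps/r^2)$. In particular $|\beta|\lesssim\gamma$. Eq. (\ref{Vd}) gives
\[
\dot W=VW_\parallel-\gamma^2F_\parallel\,\partial_VW+O(\eps\nu|\alpha|/r^2).
\]
Substituting in Eq. (\ref{ad}), we obtain
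\begin{equation}\label{bd}
\dot\beta=-i(\omega+wP_\perp)\beta+\tfrac12VG_\parallel\beta+VS\bar\beta+h+O(\eps\nu|\alpha|/r^2),
\end{equation}
where $h=-i(VWP_\parallel+VW_\parallel-\gamma^2F_\parallel\partial_VW)=O(\eps\gamma\nu/r^2)$.

Put $\mathcal A=|\beta|+\eps\gamma$. Then $|\alpha|\lesssim\mathcal A$ and $\mathcal A^2/\sqrt D\asymp\mu+\hat\mu$. Using $\dot G=VG_\parallel+nG_\perp$ and $n={\rm Re}\,\beta$, we find
\begin{equation}\label{md}
\dot\mu=\frac1{\sqrt D}\,{\rm Re}\big[2\bar h\beta+2VS\beta^2-G_\perp|\beta|^2\beta\big]+O\Big(\frac{\eps\nu\mathcal A^2}{r^2\sqrt D}\Big).
\end{equation}
The three explicit terms oscillate. To remove them, define
\begin{equation}\label{corr}
\tilde\mu=\mu+{\rm Re}\,\frac{2\bar h\beta+VS\beta^2-G_\perp|\beta|^2\beta}{i\omega\sqrt D}.
\end{equation}
Each term of the numerator is $O(\nu\mathcal A^2/r^2)$. This proves the first estimate.

Now differentiate (\ref{corr}), using $\dot\beta=-i\omega\beta+O(\nu\mathcal A)$ from Eq. (\ref{bd}). The part $-i\omega\beta$ cancels the explicit terms of (\ref{md}) exactly. The coefficients in (\ref{corr}) depend only on position and $V$. The speed is at most $\gamma$ and $|\dot V|\lesssim\gamma\nu$, so by Lemma \ref{geo} differentiating a coefficient multiplies its bound by $O(\nu)$. All remaining terms are thus $O(\nu)$ times the bound on $\tilde\mu-\mu$.\epf

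The error in (\ref{mt}) must now be integrated over an arbitrarily long time. Theorem \ref{mono} makes this possible.

\begin{lemma}\label{arc}
Consider a segment of the orbit in $\zeta\ge0$ that consists of adiabatic points. Suppose that it either runs to $\zeta_m=\infty$, or runs from the equator to a turning point $\zeta_m\gtrsim f_o^{3/2}$ and back. Then
\begin{equation}\label{Vlow}
V^2\gtrsim\frac{\gamma^2}{r}\min\Big(1,\frac{\zeta_m-\zeta}{Z}\Big),
\end{equation}
and the values $\mu_1,\mu_2$ of $\mu$ at any two points of the segment satisfy
\begin{equation}\label{dmu}
|\mu_2-\mu_1|\lesssim\eps_{\max}(\mu_1+\hat\mu_{\max}),
\end{equation}
with the maxima taken over the segment. If $\zeta_m=\infty$, then $\mu$ has a limit $\mu_\infty$ and
\begin{equation}\label{Vinf}
V^2\longrightarrow\E^2-1-\mu_\infty .
\end{equation}
\end{lemma}

\pf Lemma \ref{geo} and $f'\asymp r^{-2}$ give $F_\parallel\asymp\zeta/(r^3f^2)$. On each monotone part of the segment, Theorem \ref{mono} then yields
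\[
-\frac{dp_\zeta^2}{d\zeta}=-\frac{2\dot p_\zeta}{fD}\gtrsim\frac{\E^2r\zeta}{Z^4}.
\]
Integrate from $\zeta$ to $\zeta+l$, where $l=\min(Z,\zeta_m-\zeta)$. On this range $Z$ and $r$ change by bounded factors, and $\zeta+l\gtrsim Z$. Hence $p_\zeta^2\gtrsim\E^2rl/Z^3$, which is (\ref{Vlow}).

Since $d\tau=|d\zeta|/(\sqrt{fD}\,|V|)$ and $\eps\asymp\E r/(bZ)$, it follows that
\[
\int\frac{\eps\nu}{r^2}\,d\tau\lesssim\frac\E b\int\frac{\sqrt{1+Z}}{Z^2}\max\Big(1,\sqrt{\frac{Z}{\zeta_m-\zeta}}\Big)|d\zeta|
\lesssim\frac{\E}{b\min(1,Z_{\min})}\asymp\eps_{\max}.
\]
Gronwall's inequality for $\tilde\mu+\hat\mu_{\max}$ now gives (\ref{dmu}) and the convergence of $\tilde\mu$. At infinity $\tilde\mu-\mu\to0$, $W\to0$ and $D\to1$. Eq. (\ref{Vinf}) follows from (\ref{shell}).\epf

It remains to find the moment produced by the kick. On the equator $F_\perp=G_\perp=f'/(2\sqrt f)$ and $P_\perp=\sqrt f/r$. Before the kick, Eq. (\ref{ad}) gives $(\omega+w_oP_\perp)w_o=(1+w_o^2)F_\perp$. The kick raises both $\gamma^2$ and $V^2$ by $v^2$, so it raises $\Phi$ by $3v^2F_\perp$. Thus
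\begin{equation}
|\beta(0)|=\frac{3v^2F_\perp+w_o^2P_\perp}{\omega}.
\end{equation}
Here $v^2=(\E^2-f_o)/f_o-w_o^2$, and $w_o\lesssim\eps_o\sqrt{f_o}$ by Eq. (\ref{wo}). For small $\eps_o$ we conclude that $\mu(0)=\mu_0[1+O(\eps_o^2)]$, where
\begin{equation}\label{mu0}
\mu_0=\frac{9f'(r_o)^2(\E^2-f_o)^2}{16\,b^2f_o^{9/2}}\asymp\hat\mu(r_o).
\end{equation}

\begin{theorem}\label{adi}
There are constants $\eps_1,C>0$, depending only on $Q/M$ and $r_1$, such that for $\E\ge1$ and $\eps_o\le\eps_1$ the particle is never captured, and:
\begin{itemize}
\item[(i)] If $\E^2-1\ge(1+C\eps_o)\mu_0$, it escapes directly.
\item[(ii)] If it escapes after $j\ge0$ further crossings of the equator, then $\E^2-1\ge[1-C(j+1)\eps_o]\mu_0$.
\item[(iii)] If it escapes directly, its final velocity along the field obeys $V_\infty^2=\E^2-1-\mu_0[1+O(\eps_o)]$.
\end{itemize}
\end{theorem}

\pf At an adiabatic point, $\psi\ge\chi\ge\psi_o-O(\eps f)$, so $f\ge f_o-O(\eps f)$. For small $\eps_1$ the value $f=f_o/2$ can therefore never be reached. The whole orbit is adiabatic, with $\eps\lesssim\eps_o$ and $\hat\mu\lesssim\mu_0$, and there is no capture.

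Consider an arc that leaves the equator with $\mu\le2\mu_0$. By reflection symmetry we may take it in $\zeta>0$. At its start $f\asymp f_o$ and $|\alpha|\lesssim\eps_o\gamma$, so $V\gtrsim\gamma_o$ by (\ref{shell}). Since $|\dot V|\lesssim\gamma_o\nu_o$, this lasts for a time of order $1/\nu_o$, during which $\zeta$ grows to order $f_o^{3/2}$.

If $p_\zeta$ stays positive, then $\zeta\to\infty$. Otherwise $\dot p_\zeta$ would stay below a negative constant by Theorem \ref{mono}. If $p_\zeta$ changes sign, it keeps decreasing and the arc returns to the equator. In both cases Lemma \ref{arc} applies, so $\mu$ changes along the arc by $O(\eps_o\mu_0)$.

At a turning point $V=0$, and Eq. (\ref{shell}) gives
\[
\E^2-1+\gamma^2(1-f)=|\alpha|^2\le\mu+O(\eps\gamma^2/r^2).
\]
Since $1-f\ge M/r$, this forces $\mu>\E^2-1$. Under the hypothesis of (i) the first arc has $\mu\le\E^2-1$ throughout, so it has no turning point. This proves (i), and Eq. (\ref{Vinf}) gives (iii).

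Statement (ii) is trivial if $C(j+1)\eps_o\ge1$. Otherwise, by induction, each of the $j+1$ arcs starts with $\mu\le2\mu_0$. Then $\mu_\infty\ge[1-C(j+1)\eps_o]\mu_0$, while $\mu_\infty\le\E^2-1$ by (\ref{Vinf}).\epf

\section{Behavior of Trajectories Near the Horizon}

Theorem \ref{cap} handles large $\eps_o$ near the horizon, and Theorem \ref{adi} handles small $\eps_o$. In between, a specially tuned kick might leave almost no gyration and so allow direct escape. We now exclude this.

\begin{theorem}\label{non}
For every $\eps_1>0$ there is $\delta>0$ such that no particle with $r_o-r_+<\delta$ and $\eps_o\ge\eps_1$ escapes directly.
\end{theorem}

\pf We may assume $\E\ge1$. The right side of (\ref{Ecap}) equals $f_o+4\E^2/(k_o\eps_o)^2$, and $k_o\to\kappa$ at the horizon. So for small $\delta$ the particle is captured if $\eps_o\ge3/\kappa$. If the theorem fails, there is then a sequence of directly escaping orbits with $x_o=r_o-r_+\to0$ and $\eps_1\le\eps_o\le3/\kappa$. We may assume $1/(\kappa\eps_o)\to s\in(0,\infty)$.

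\medskip\noindent{\it Step 1: the limiting equations.} With $\xi_o=\sqrt{2x_o/\kappa}$, introduce the dimensionless variables
\begin{equation}
r-r_+=x_oX,\qquad r_+\Big(\frac\pi2-\theta\Big)=\xi_oY,\qquad \tau=\frac{\xi_o}{\gamma_o}\sigma,\qquad p=1-X+2Y^2 .
\end{equation}
In this proof a prime means $d/d\sigma$. Since $\psi_+=2\kappa r_+^3$, on bounded sets we have $\psi_o-\chi=2r_+x_op+O(x_o^2)$. Also $w_o/\gamma_o\to0$. Hence $f/f_o\to X$ and $w/\gamma_o\to sp$. The magnetic field in this limit is the Rindler field of \cite{BF}.

Eqs. (\ref{rdd}) and (\ref{tdd}) are smooth across $r=r_+$. Their rescaled forms converge, with derivatives and uniformly on bounded sets, to
\begin{equation}\label{lim}
X''=-2(Y'^2+s^2p^2)+4s^2Xp,\qquad Y''=-4s^2pY .
\end{equation}
The initial data converge to $(X,X',Y,Y')=(1,0,0,1)$, and the constraint becomes
\begin{equation}\label{limc}
\tfrac14X'^2+X(Y'^2+s^2p^2)=1 .
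\end{equation}
Let $[0,\sigma_+)$ be the maximal interval of this solution. The rescaled orbits converge to it on compact subintervals. Hence $X\ge0$ and $Y\ge0$. The product $XY$ is the limit of a multiple of $\zeta$, so it is nondecreasing by Theorem \ref{mono}. In particular $X,Y>0$ for $\sigma>0$.

\medskip\noindent{\it Step 2: $X$ is unbounded.} Suppose that $X$ is bounded. Then $s^2Xp^2\le1$ shows that $XY^4$ is bounded. After any positive time $XY$ is bounded below. So $Y$ is bounded above, and both $X$ and $Y$ are bounded away from zero. By (\ref{limc}) the solution stays in a compact set, and $\sigma_+=\infty$.

Near this set, Theorem \ref{mono} shows that $f_op_\zeta/\gamma_o$ decreases in $\sigma$ at a rate bounded below, uniformly along the sequence. Its initial value is at most $1$, so it becomes negative after a bounded time. This contradicts direct escape.

\medskip\noindent{\it Step 3: the solution for large $X$.} Choose $K_1$ so that all points with $f\ge K_1f_o$ are adiabatic. At such points $Z\asymp rf^{3/2}$, and $Z$ increases along the orbit. So there is $K_2>K_1$ such that an orbit that has reached $f\ge K_2f_o$ never returns to $f=K_1f_o$.

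Apply Lemma \ref{arc} from any point with $f\ge K_2f_o$ out to infinity. The maxima of $\eps$ and $\hat\mu$ are comparable to their values at that point, and $\mu_\infty\le\E^2$. At that point we therefore have $\mu\lesssim\E^2+\hat\mu$, and so
\[
|\alpha|/\gamma\lesssim f^{3/4}+\eps,\qquad V\gtrsim\gamma/\sqrt r .
\]
In the limit these become $|\alpha|/\gamma\lesssim X^{-3/2}$ and $V\gtrsim\gamma$ whenever $X>K_2$.

From the first such time on, $1+XY\asymp X^{3/2}$. Since $XY$ is monotone and $X$ is unbounded, $X\to\infty$ as $\sigma\to\sigma_+$. We now use $w/\gamma_o\to sp$, $\gamma/\gamma_o\to X^{-1/2}$, $\dot\chi=2R\sqrt D\,n$ and Eq. (\ref{limc}). With constants that may depend on $s$, they give
\begin{equation}\label{tail}
p=O(X^{-2}),\qquad p'=O(X^{-3/2}),\qquad Y^2=O(X),\qquad Y'^2\le1/X .
\end{equation}
Also $-r\dot\theta=(V\sqrt f\sin\theta-n\Psi\cos\theta)/\sqrt D$ by (\ref{frame}). Hence $Y'>0$ for large $X$.

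\medskip\noindent{\it Step 4: a Lyapunov function.} Eq. (\ref{lim}) gives
\[
p''=6Y'^2+6s^2p^2-4s^2(1+6Y^2)p .
\]
Define
\begin{equation}
L=p'^2+4s^2(1+6Y^2)p^2-4s^2p^3-12Y'^2p .
\end{equation}
The terms containing $p'$ cancel in its derivative, leaving
\begin{equation}\label{Ld}
L'=48s^2YY'p^2-24Y'Y''p=144\,s^2YY'p^2 .
\end{equation}
By (\ref{tail}), $L\to0$ as $\sigma\to\sigma_+$.

Let $(\sigma_1,\sigma_+)$, with $\sigma_1\ge0$, be the maximal final interval on which $Y'>0$. On it $p$ cannot vanish on any subinterval, since $p''=6Y'^2$ at zeros of $p$. So $L$ is strictly increasing, and $L<0$ on $[\sigma_1,\sigma_+)$.

Every term of $L$ is nonnegative when $p\le0$. Hence $p>0$ on $[\sigma_1,\sigma_+)$, and $Y''\le0$ there. It follows that $Y'(\sigma_1)>0$, so $\sigma_1=0$ by maximality. But $p(0)=p'(0)=0$ gives $L(0)=0$, a contradiction.\epf

\section{Critical Escape Energy and Escape Velocity}

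Define
\begin{equation}
f_*=\Big(\frac{3\kappa}{b}\Big)^{4/9},\qquad \Lambda=\frac{9\kappa^2}{4b^2f_o^{9/2}}=\frac14\Big(\frac{f_*}{f_o}\Big)^{9/2}.
\end{equation}
The previous sections combine into our main result, which places no restriction on the size of the kick.

\begin{theorem}\label{main}
Let $|Q|<M$. There are $\delta,C>0$, depending only on $Q/M$, with the following property. For any $b>0$, any circular orbit on the regular branch with $r_o-r_+<\delta$, and any vertical kick,
\begin{eqnarray}
\E^2-1\ge(1+Cf_o^{3/4})\Lambda\E^4&\Longrightarrow&\text{the particle escapes directly},\\
\E^2-1\le(1-Cf_o^{3/4})\Lambda\E^4&\Longrightarrow&\text{the particle does not escape directly}.
\end{eqnarray}
\end{theorem}

\pf Take $r_1=2r_+$. For $\E\ge1$, Eq. (\ref{mu0}) gives $\mu_0=\Lambda\E^4[1+O(f_o)]$. Note also that
\begin{equation}\label{boot}
\E^2-1\ge\tfrac12\Lambda\E^4\quad\Longrightarrow\quad \eps_o^2=\frac{\E^2}{b^2f_o^3}\le\frac{8f_o^{3/2}}{9\kappa^2}.
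\end{equation}
The first implication of the theorem follows from (\ref{boot}) and Theorem \ref{adi}(i).

Conversely, suppose that the particle escapes directly. Then $\E\ge1$, and Theorem \ref{non} gives $\eps_o<\eps_1$. If $\eps_1$ and $\delta$ are chosen small, Theorem \ref{adi}(ii) with $j=0$ gives $\E^2-1\ge\Lambda\E^4/2$. By (\ref{boot}), $\eps_o\lesssim f_o^{3/4}$. Using Theorem \ref{adi}(ii) again with this bound gives the second implication.\epf

The function $(\E^2-1)/\E^4$ has its maximum $1/4$ at $\E=\sqrt2$, and $f_*^{3/4}\asymp b^{-1/3}$. Theorem \ref{main} therefore has the following consequence.

\begin{corollary}\label{window}
There is a constant $C$ such that, for large $b$ and $r_o-r_+<\delta$:
\begin{itemize}
\item[(i)] If $f_o\le(1-Cb^{-1/3})f_*$, no vertical kick leads to direct escape.
\item[(ii)] If $f_o\ge(1+Cb^{-1/3})f_*$, the kick with $\E=\sqrt2$ leads to direct escape.
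\item[(iii)] If $b\to\infty$ with $f_o/f_*>1$ fixed, the set of energies of direct escape converges to the interval with end points
\begin{equation}\label{Epm}
\E_\pm^2=\frac{2}{1\mp\sqrt{1-(f_*/f_o)^{9/2}}}.
\end{equation}
\end{itemize}
\end{corollary}

By Eq. (\ref{kick}) there are thus two critical velocities, $v_\pm\simeq\E_\pm/\sqrt{f_o}$. A kick stronger than $v_+$ fails because the final gyration energy grows as $\E^4$, while the available energy grows only as $\E^2$. If instead $f_o/f_*<1$ and $\E\ge1$ are held fixed, Theorem \ref{adi} shows that for large $b$ the particle is never captured. It must cross the equator at least a constant times $b^{1/3}$ times before it can escape.

Theorem \ref{adi} also gives the critical energy at a fixed radius $r_o>r_+$ as $b\to\infty$. For $\E^2\le2$ we have $\eps_o=O(1/b)$, and the threshold for direct escape is
\begin{equation}\label{Ec}
\E_{\rm esc}^2-1=\frac{9f'(r_o)^2(1-f_o)^2}{16\,b^2f_o^{9/2}}\big[1+O(b^{-1})\big].
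\end{equation}
For $2\le\E^2\le cb^2$, with $c$ small and depending on $r_o$, we have $\mu_0\lesssim c\,\E^2$, so the escape is direct as well. The threshold (\ref{Ec}) lies strictly above the value (\ref{old}) and tends to it as $b^{-2}$.

For the Schwarzschild BH, $\kappa=1/2$. The innermost radius of direct escape and the critical energy become
\begin{equation}
r_*-1\simeq\Big(\frac{3}{2b}\Big)^{4/9},\qquad \E_{\rm esc}^2-1\simeq\frac{9}{16\,b^2r_o^{3/2}(r_o-1)^{9/2}} .
\end{equation}
For $b=10^6$ the ISCO is at $r_o-1\approx6\times10^{-7}$. Corollary \ref{noesc} forbids all escape up to $r_o-1\approx4\times10^{-5}$, and the formula for $r_*$ gives $r_*-1\approx2.6\times10^{-3}$.

\section{Summary and Conclusion}

We have replaced the energy condition $\E\ge1$ for a kicked charged particle by proved criteria for capture and escape. Two results are exact for all $|Q|\le M$ and all couplings: the capture criterion (\ref{Ecap}) and the monotonicity of $p_\zeta$. The first shows that the prograde ISCO lies in a zone of no escape when the coupling is strong. So a stronger field lowers the critical energy at a fixed radius, as suggested in \cite{MJH}, but it makes escape from the ISCO impossible.

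For non-extremal holes we have determined which vertical kicks near the horizon lead to direct escape, up to a relative error $O(f_o^{3/4})$. The innermost radius of direct escape is given by $f=(3\kappa/b)^{4/9}$. Just outside it the escaping energies fill the window (\ref{Epm}). At a fixed radius the critical energy is given by Eq. (\ref{Ec}). These formulas contain no fitted parameter and cover the strong couplings that the fits of \cite{ZFS,BV} do not reach.

The constants in the error terms have not been made explicit. The sharp criterion does not cover extremal holes or retrograde orbits, and the Coulomb force and radiation losses were not included. Between the scales $f_o\sim b^{-2/3}$ and $f_o\sim b^{-4/9}$ we exclude direct escape, but not escape after repeated crossings of the equator. Whether these mirrored particles stay trapped forever remains open.

\end{document}
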